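\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\fL}{\mathfrak L}
\newcommand{\h}{\mathfrak h}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Efficiency of estimators under quantum local asymptotic normality alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic representation theorem of Fujiwara and Yamagata assumes quantum local asymptotic normality (q-LAN) and a further condition, $D$-extendibility. We prove a representation theorem that holds under q-LAN alone, contains theirs, and has an optimal limit model. It follows that the complex Fisher information determines the local minimax quadratic risk of every q-LAN sequence up to the sharp factor $(3+2\sqrt2)/4$. We also show that H\'ajek's convolution theorem fails in every noncommuting one-parameter i.i.d.\ q-LAN model, and we replace it by an inequality between characteristic functions. Among losses of at most quadratic growth, the classical minimax bound survives exactly for those of negative type.
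\end{abstract}

\section{Introduction}

For classical models, local asymptotic normality settles the question of efficiency without further hypotheses. Suppose that
\[
\log\frac{dP^{(n)}_{\theta_0+h/\sqrt n}}{dP^{(n)}_{\theta_0}}=h\cdot\Delta^{(n)}-\frac12h^\top Vh+o_P(1),\qquad \Delta^{(n)}\rightsquigarrow N(0,V).
\]
Then the limit laws of any sequence of statistics can be reproduced in the Gaussian shift model $N(Vh,V)$ \cite[Theorem 7.10]{vdV}. Two theorems of H\'ajek follow \cite[Chapter 8]{vdV}. The limit law of a regular estimator is a convolution with $\gamma=N(0,V^{-1})$, and the local minimax risk for a bowl-shaped loss $\ell$ is $\int\ell\,d\gamma$.

In the quantum domain, Gu\c{t}\u{a} and Kahn \cite{GK,KG} approximated i.i.d.\ models by Gaussian ones in trace norm, and Gu\c{t}\u{a} and Jen\v{c}ov\'a \cite{GJ} studied convergence of Connes cocycles. A direct analogue of the expansion above was developed by Yamagata, Fujiwara and Gill \cite{YFG} and by Fujiwara and Yamagata \cite{FY20}. We recall it now.

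Let $\cS=\{\rho^{(n)}_\theta\}$ be a sequence of $d$-parameter models on finite-dimensional spaces. Abbreviate $\rho^{(n)}_{\theta_0+h/\sqrt n}$ to $\rho_h^{(n)}$ and $\rho^{(n)}_{\theta_0}$ to $\rho^{(n)}$. For a list of observables $X^{(n)}$ and a complex matrix $\Sigma\ge0$, the notation $X^{(n)}\rightsquigarrow N(0,\Sigma)$ means that
\[
\Tr\rho^{(n)}\prod_{t=1}^m e^{i\xi_t\cdot X^{(n)}}\to\exp\Big(-\frac12\sum_t\xi_t^\top\Sigma\xi_t-\sum_{t<u}\xi_u^\top\Sigma\xi_t\Big)
\]
for all $m$ and all real vectors $\xi_t$. The square-root likelihood ratio $R_h^{(n)}\ge0$ comes from the Lebesgue decomposition $\rho_h^{(n)}=R_h^{(n)}\rho^{(n)}R_h^{(n)}+\sigma_h^{(n)}$, where $\sigma_h^{(n)}\ge0$ and $\Tr\rho^{(n)}\sigma_h^{(n)}=0$.

\begin{definition}[q-LAN \cite{FY20,FY23}]
The sequence $\cS$ is \emph{q-LAN} at $\theta_0$ if there are observables $\Delta^{(n)}\rightsquigarrow N(0,J)$, with $J=V+iS$ and $V=\re J>0$, such that for every $h\in\R^d$
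\begin{equation}\label{qlan}
R_h^{(n)}=\exp\Big\{\frac12\big(h\cdot\Delta^{(n)}+O_h^{(n)}\big)-\frac14h^\top Vh\Big\}-E_h^{(n)}.
\end{equation}
Here $\Tr\rho^{(n)}(E_h^{(n)})^2\to0$, and $O_h^{(n)}$ is infinitesimal in distribution \cite[Definition 5.5]{FY20}. Of the last condition we use only the two-factor case
\begin{equation}\label{oD}
\Tr\rho^{(n)}e^{-it\,h\cdot\Delta^{(n)}}e^{it(h\cdot\Delta^{(n)}+O_h^{(n)})}\to1\qquad(t\in\R).
\end{equation}
\end{definition}

Fujiwara and Yamagata \cite{FY23} showed that the obvious candidate $N(Vh,J)$ does not reproduce all limit laws of a q-LAN sequence. They proved a representation theorem under the additional assumption of $D$-extendibility, and asked whether that assumption can be weakened. The recent theory of efficient tests \cite{KLY} still relies on asymptotic $D$-invariance.

We show that the assumption can be dropped. The idea is to follow Uhlmann's amplitudes $R_h^{(n)}\sqrt{\rho^{(n)}}$ \cite{Uhl} instead of the states: under q-LAN they behave like coherent vectors. Purification is a familiar source of Cram\'er--Rao type bounds; see \cite{Mat} for the pure-state bound and \cite{Zhou} for a recent treatment. Pure-state models have been compared through their inner products in \cite{GKi,GKG}, and the joint use of left and right multiplications is taken from \cite{FY23}. Our contribution is the representation theorem for arbitrary q-LAN sequences, its optimality, and the sharp efficiency theory that results. The statements on non-quadratic losses are, as far as we know, new even for i.i.d.\ models.

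Section \ref{s:main} states the main results. Section \ref{s:pre} collects the tools, and Section \ref{s:proof} proves the representation theorem. Section \ref{s:app} applies it to quadratic and general losses, and Section \ref{s:con} concludes. The proofs for Sections \ref{s:pre} and \ref{s:app} are in Appendices \ref{a:pre} and \ref{a:app}.

\section{Main results}\label{s:main}

We first describe the limit models. Let $\h$ be a finite-dimensional complex Hilbert space, with inner product antilinear in the first argument. On the boson Fock space $\mathcal F$ over $\h$, with vacuum $\Omega$, put $\Phi(x)=a(x)+a^*(x)$ and $W(x)=e^{i\Phi(x)}$. For a real subspace $K\subset\h$, let $\A(K)$ be the von Neumann algebra generated by $\{W(x):x\in K\}$, and let
\[
K'=\{x\in\h:\im\ip xy=0\text{ for all }y\in K\}.
\]
Take $v_1,\dots,v_d\in\h$ with $\ip{v_k}{v_j}=J_{jk}$, and define
\[
v(h)=\sum_jh^jv_j,\qquad \psi_h=W(-iv(h)/2)\Omega,\qquad\phi_h=\ip{\psi_h}{\,\cdot\,\psi_h}.
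\]
Denote the real and complex spans of the $v_j$ by $K_J$ and $\h_J$.

Suppose $K\supset K_J$ has real basis $x_1,\dots,x_r$. The restriction of $\{\phi_h\}$ to $\A(K)$ is then the Gaussian shift model $N((\re\tau)h,\Sigma)$ of \cite{FY23}, with $\Sigma_{jk}=\ip{x_k}{x_j}$ and $\tau_{jk}=\ip{v_k}{x_j}$. In particular, $K_J$ gives $N(Vh,J)$, and $\h_J$ gives a model of pure coherent states. Both depend only on $J$.

Let $\fL(K)$ be the set of families $(\cL_h)_{h\in\R^d}$ of the form $\cL_h=\phi_h(M(\cdot))$, where $M$ is a POVM over some $\R^s$ with values in $\A(K)$. Let $\fL(\cS)$ be the set of families of probability measures for which there are POVMs $M^{(n)}$ such that
\[
\cL_h^{(n)}:=\Tr\rho_h^{(n)}M^{(n)}(\cdot)\rightsquigarrow\cL_h\qquad\text{for every }h\in\R^d.
\]

\begin{theorem}[Representation under q-LAN]\label{t:univ}
Every q-LAN sequence $\cS$ satisfies
\[
\fL(K_J)\subset\fL(\cS)\subset\fL(\h_J).
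\]
For every $J$ there are i.i.d.\ q-LAN models $\cS_+$ and $\cS_-$ with this $J$ such that $\fL(\cS_+)=\fL(K_J)$ and $\fL(\cS_-)=\fL(\h_J)$.
\end{theorem}

The right inclusion is the representation theorem. By the last assertion, no less informative model represents all q-LAN sequences with a given $J$. For instance, the counterexample in \cite[Example 2.1]{FY23}, with limit probability $e^{-h^2/4}$, is represented by the projection onto $\Omega$.

Additional knowledge about $\cS$ narrows the two inclusions. The following notion records such knowledge.

\begin{definition}[Gaussian pair]\label{d:pair}
A \emph{Gaussian pair} for $\cS$ consists of lists of observables $X^{(n)}=(X_j^{(n)})_{j\le r}$ and $Y^{(n)}=(Y_k^{(n)})_{k\le r'}$, where $r'=0$ is allowed, and of vectors $x_j,y_k$ that span $\h$ over $\C$, such that:
\begin{itemize}
\item[(i)] $\Delta_k^{(n)}=\sum_jF_k^jX_j^{(n)}$ for a fixed real matrix $F$;
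\item[(ii)] $X^{(n)}\rightsquigarrow N(0,[\ip{x_k}{x_j}]_{jk})$ and $Y^{(n)}\rightsquigarrow N(0,[\ip{y_j}{y_k}]_{jk})$;
\item[(iii)] every $\ip{x_j}{y_k}$ is real and, with $x(\xi)=\sum\xi^jx_j$ and $y(\eta)=\sum\eta^ky_k$,
\begin{equation}\label{two}
\Tr\sqrt{\rho^{(n)}}e^{i\xi\cdot X^{(n)}}\sqrt{\rho^{(n)}}e^{i\eta\cdot Y^{(n)}}\to e^{-\|x(\xi)+y(\eta)\|^2/2}\qquad\text{for all real }\xi,\eta.
\end{equation}
\end{itemize}
We set $v_k=\sum_jF_k^jx_j$, and write $K_X$ and $K_Y$ for the real spans of the $x_j$ and of the $y_k$.
\end{definition}

Note that $K_J\subset K_X\subset K_Y'$. Every q-LAN sequence has the \emph{trivial pair} $X^{(n)}=\Delta^{(n)}$, $r'=0$, for which $K_X=K_J$ and $K_Y'=\h_J$. A $D$-extension \cite[Definition 2.2]{FY23} is the special case $Y^{(n)}=X^{(n)}\rightsquigarrow N(0,\Sigma)$ with $\re\Sigma>0$, in which $[\ip{x_j}{y_k}]$ is required to equal the geometric mean $\Sigma\#\Sigma^\top$.

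\begin{theorem}[Two-sided representation theorem]\label{t:pair}
For every q-LAN sequence and every Gaussian pair,
\[
\fL(K_X)\subset\fL(\cS)\subset\fL(K_Y').
\]
If the pair is a $D$-extension, then $K_X=K_Y'$.
\end{theorem}

Thus the representation theorem \cite[Theorem 2.4]{FY23} is the case of a $D$-extension, where we also obtain its converse. Section \ref{s:app} draws three consequences.
\begin{itemize}
\item The local minimax quadratic risk lies in an interval determined by $J$. Every point of the interval occurs, and the ratio of its endpoints is at most $(3+2\sqrt2)/4\approx1.457$ (Theorem \ref{t:quad}).
\item The limit law of a regular estimator satisfies $|\hat\cL|\le\hat\gamma$. When $J$ is real, this gives the exact minimax risk for all losses of negative type (Theorem \ref{t:neg}).
\item The convolution theorem itself is false as soon as a one-parameter i.i.d.\ model is noncommuting (Theorem \ref{t:conv}).
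\end{itemize}

\section{Preliminaries}\label{s:pre}

\subsection{Weyl operators}

We use the standard relations
\begin{equation}\label{weyl}
W(x)W(y)=e^{-i\im\ip xy}W(x+y),\qquad\phi_h(W(x))=e^{i\re\ip x{v(h)}-\|x\|^2/2}.
\end{equation}
In terms of the exponential vectors $\mathcal E(x)$, for which $\ip{\mathcal E(x)}{\mathcal E(y)}=e^{\ip xy}$, we have
\begin{equation}\label{coh}
\psi_h=e^{\Phi(v(h))/2-h^\top Vh/4}\,\Omega=e^{-h^\top Vh/8}\,\mathcal E(v(h)/2).
\end{equation}
If a real subspace $K$ spans $\h$ over $\C$, then $\{W(x)\Omega:x\in K\}$ is total in $\mathcal F$. For every real subspace $K$, Araki's duality $\A(K)'=\A(K')$ holds \cite{Ara}.

\subsection{Embedding of the Fock space}

Fix a Gaussian pair and a free ultrafilter $\omega$ on $\mathbb N$. Let $\mathcal K_\omega$ be the Hilbert space of sequences of operators $(Z_n)$ bounded in Hilbert--Schmidt norm, with inner product $\lim_\omega\Tr Z_n^*Z_n'$, modulo null vectors. Write $[Z_n]$ for the class of $(Z_n)$, and put $\Omega_\omega=[\sqrt{\rho^{(n)}}]$. A sequence $A=(A^{(n)})$ bounded in operator norm acts on $\mathcal K_\omega$ by
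\[
\pi(A)[Z_n]=[A^{(n)}Z_n],\qquad\pi'(A)[Z_n]=[Z_nA^{(n)}].
\]
The map $\pi$ is a unital $*$-homomorphism, and its range commutes with that of $\pi'$.

\begin{lemma}[Embedding]\label{l:emb}
There is an isometry $T:\mathcal F\to\mathcal K_\omega$ such that $T\Omega=\Omega_\omega$ and
\[
TW(x(\xi))=\pi(e^{i\xi\cdot X})T,\qquad TW(y(\eta))=\pi'(e^{i\eta\cdot Y})T.
\]
\end{lemma}

\begin{lemma}[Le Cam third lemma for arbitrary observables]\label{l:third}
We have $T\psi_h=[R_h^{(n)}\sqrt{\rho^{(n)}}]$ for every $h$. Moreover, every bounded sequence $A$ satisfies
\[
\lim_\omega\Tr\rho_h^{(n)}A^{(n)}=\phi_h(T^*\pi(A)T).
\]
\end{lemma}

\subsection{Product models}

Let $\rho_t$, $t\in[0,1]$, be a continuous family of states on a finite-dimensional space. Let $t_1,t_2,\dots$ have empirical distributions converging weakly to $\mu$, and put $\rho^{(n)}=\bigotimes_{k\le n}\rho_{t_k}$. For a continuous family of observables $B_t$ with $\Tr\rho_tB_t=0$, its \emph{normalized sum} is $n^{-1/2}\sum_{k\le n}B_{t_k}$, where the $k$th term acts on the $k$th factor. Constant families give the i.i.d.\ case.

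\begin{lemma}\label{l:prod}
\textup{(a)} The normalized sums of families $X_{j,t}$ and $Y_{k,t}$ satisfy \textup{(ii)} and \textup{(iii)} of Definition \ref{d:pair}. The vectors are $x_j=X_{j,t}\sqrt{\rho_t}$ and $y_k=\sqrt{\rho_t}\,Y_{k,t}$, viewed as Hilbert--Schmidt valued functions in $L^2(\mu)$.

\textup{(b)} Let $L_{1,t},\dots,L_{d,t}$ be families whose limit covariance $J$ has $\re J>0$. Then
\begin{equation}\label{expo}
\rho_\theta^{(n)}=\bigotimes_{k\le n}\frac{e^{\theta\cdot L_{t_k}/2}\rho_{t_k}e^{\theta\cdot L_{t_k}/2}}{\Tr\rho_{t_k}e^{\theta\cdot L_{t_k}}}
\end{equation}
is q-LAN at $\theta=0$, and $\Delta_j^{(n)}$ is the normalized sum of $L_{j,t}$.
\end{lemma}

\section{Proof of Theorems \ref{t:univ} and \ref{t:pair}}\label{s:proof}

In Step 1 we compress measurements to the Fock space. In Step 2 we lift measurements from it. In Step 3 we treat $D$-extensions and construct $\cS_\pm$. The inclusions in Theorem \ref{t:univ} are those of Theorem \ref{t:pair} for the trivial pair.

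\subsection*{Step 1}

Taking adjoints in Lemma \ref{l:emb} gives $W(y(\eta))T^*=T^*\pi'(e^{i\eta\cdot Y})$. Since $\pi$ and $\pi'$ commute, $T^*\pi(A)T$ commutes with every $W(y(\eta))$. By duality it lies in $\A(K_Y')$.

Given POVMs $M^{(n)}$ over $\R^s$, define a positive unital map $\Gamma:C_b(\R^s)\to\A(K_Y')$ by
\[
\Gamma(f)=T^*\pi\Big(\big(\textstyle\int f\,dM^{(n)}\big)_n\Big)T.
\]
Lemma \ref{l:third} yields
\begin{equation}\label{Gam}
\phi_h(\Gamma(f))=\lim_\omega\int f\,d\cL_h^{(n)}.
\end{equation}
By the Riesz theorem, the restriction of $\Gamma$ to $C_0(\R^s)$ is integration against a positive operator-valued measure $M_0$. It takes values in $\A(K_Y')$ and satisfies $M_0(\R^s)\le I$. If $\cL_h^{(n)}\rightsquigarrow\cL_h$, then \eqref{Gam} gives $\phi_h(M_0(\cdot))=\cL_h$. Hence $I-M_0(\R^s)$ has expectation zero in every $\phi_h$. Assigning it to the origin produces the required POVM.

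\subsection*{Step 2}

Let $M$ be a POVM with values in $\A(K_X)$, and put $\cL_h=\phi_h(M(\cdot))$. First suppose that $M$ has finitely many effects $E_j$. Choose finite linear combinations $a_j$ of the operators $W(x(\xi))$, and set
\[
b=\sum_ja_j^*a_j,\qquad\tilde E_j=g(b)a_j^*a_jg(b),\qquad g(t)=\max(t,1)^{-1/2}.
\]
By Kaplansky's density theorem, the $a_j$ can be made to converge boundedly and $*$-strongly to $E_j^{1/2}$. Then $b\to I$ and $\tilde E_j\to E_j$ strongly.

For fixed $a_j$, replace each $W(x(\xi))$ by $e^{i\xi\cdot X^{(n)}}$, and define $\tilde E_j^{(n)}$ by the same formulas. These operators are positive and their sum is at most $I$. We complete them to a POVM by assigning the remainder to the origin. By Lemma \ref{l:emb}, $T$ intertwines $a_j$ and $a_j^*$ with their lifts, hence also $g(b)$ and $\tilde E_j$. Lemma \ref{l:third} then gives
\[
\lim_\omega\Tr\rho_h^{(n)}\tilde E_j^{(n)}=\phi_h(\tilde E_j).
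\]
This holds for every $\omega$, so the ordinary limit exists and has the same value.

A general $M$ is approximated by coarse-graining over finite partitions of $\R^s$. Enumerate $\mathbb Q^d$. For each $m$ we obtain POVMs $M^{(n,m)}$ whose laws, for large $n$ and the first $m$ rational points $h$, are within $1/m$ of $\cL_h$ in the bounded Lipschitz metric. If $m(n)\to\infty$ slowly enough, the laws of $M^{(n,m(n))}$ converge to $\cL_h$ for all $h\in\mathbb Q^d$.

Finally, apply Lemma \ref{l:third} with an ultrafilter that realizes the upper limit. Whenever $\|A^{(n)}\|\le1$, it gives
\[
\limsup_n\big|\Tr(\rho_h^{(n)}-\rho_k^{(n)})A^{(n)}\big|\le2\|\psi_h-\psi_k\|.
\]
The same bound holds for $\|\phi_h-\phi_k\|$, and $h\mapsto\psi_h$ is continuous. The convergence therefore extends to all $h\in\R^d$.

\subsection*{Step 3}

Consider a $D$-extension. Write $\Sigma=C^{1/2}(I+B)C^{1/2}$, where $C=\re\Sigma$ and $B$ is Hermitian and purely imaginary. By \cite[Lemma C.3]{FY23}, $\Sigma\#\Sigma^\top=C^{1/2}(I-B^2)^{1/2}C^{1/2}$. So the Gram matrix of the $x_j$ and $y_k$ is congruent to the direct sum, over the eigenvalues $t$ of $B$, of the rank-one matrices
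\[
\begin{pmatrix}1+t&\sqrt{1-t^2}\\ \sqrt{1-t^2}&1-t\end{pmatrix}.
\]
Thus $\dim_\R\h=2r$. Since $C>0$, both $K_X$ and $K_Y$ have dimension $r$, and then so does $K_Y'$. The inclusion $K_X\subset K_Y'$ is therefore an equality. This proves Theorem \ref{t:pair}.

To construct $\cS_-$, work on $\C e_0\oplus\h_J$ with $\rho=|e_0\rangle\langle e_0|$, and put $L(x)=|x\rangle\langle e_0|+|e_0\rangle\langle x|$. Let $\cS_-$ be the i.i.d.\ model \eqref{expo} with $L_j=L(v_j)$; it consists of pure states. Take $r'=0$, and let $X^{(n)}$ consist of the normalized sums of $L(x)$ as $x$ runs over a real basis of $\h_J$. By Lemma \ref{l:prod} this is a Gaussian pair with $K_X=K_Y'=\h_J$. Hence $\fL(\cS_-)=\fL(\h_J)$.

To construct $\cS_+$, make a real linear change of parameter so that $J$ is a direct sum of blocks $(1)$ and $\left(\begin{smallmatrix}1&-it\\ it&1\end{smallmatrix}\right)$ with $0<t\le1$. Attach one qubit to each block. For a block of the first kind use the state $I/2$ and the observable $\sigma_3$. For one of the second kind use $(I+t\sigma_3)/2$ and $\sigma_1,\sigma_2$. Let $\cS_+$ be the i.i.d.\ model \eqref{expo} for their tensor product. The matrix $[\Tr\sqrt\rho L_j\sqrt\rho L_k]$ has blocks $(1)$ and $\sqrt{1-t^2}\,I$, so it equals $J\#J^\top$. Thus $\Delta^{(n)}$ is its own $D$-extension, and $\fL(\cS_+)=\fL(K_J)$. \qed

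\section{Applications}\label{s:app}

In this section $\cS$ is q-LAN, $\gamma=N(0,V^{-1})$, and an estimator is a sequence of POVMs over $\R^d$ that estimates $h$. For a finite measure $\nu$ we write $\hat\nu(x)=\int e^{i\xi\cdot x}\nu(d\xi)$. As in \cite[Theorem 5.6]{FY23}, the \emph{local risk} of an estimator for a continuous loss $\ell\ge0$ is
\[
\sup_{m>0}\ \sup_{H\subset\R^d\text{ finite}}\ \liminf_{n\to\infty}\ \max_{h\in H}\int m\wedge\ell(x-h)\,\cL_h^{(n)}(dx).
\]
Its infimum over all estimators is denoted by $r_\ell(\cS)$, or by $r_G(\cS)$ when $\ell(x)=x^\top Gx$ with $G>0$. An estimator is \emph{regular} with limit law $\cL$ if $\cL_h^{(n)}\rightsquigarrow\cL(\cdot-h)$ for all $h$. Its local risk is then $\int\ell\,d\cL$, so lower bounds on $r_\ell$ apply to all regular estimators.

\subsection{Quadratic loss}

For $b=(b_1,\dots,b_d)\in\h^d$ put $Z_{jk}=\ip{b_k}{b_j}$ and
\[
\|b\|_G^2=\Tr GZ+\Tr\big|\sqrt G\,\im Z\,\sqrt G\big|.
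\]
Call $b$ \emph{unbiased} if $\re\ip{b_j}{v_k}=\delta_{jk}$. The Holevo bound of the Gaussian model on $\A(K)$ is
\[
c_G(K)=\min\{\|b\|_G^2:b\in K^d\text{ unbiased}\};
\]
see \cite[Section 2]{FY23}. The two extreme cases are Matsumoto's pure-state bound $c_G^-:=c_G(\h_J)$ \cite{Mat} and
\[
c_G^+:=c_G(K_J)=\Tr GV^{-1}+\Tr\big|\sqrt G\,V^{-1}SV^{-1}\sqrt G\big|.
\]

\begin{theorem}[Local asymptotic minimax theorem]\label{t:quad}
For every Gaussian pair,
\[
c_G(K_Y')\le r_G(\cS)\le c_G(K_X).
\]
The upper bound is the risk of a regular estimator with a normal limit law. In particular, under q-LAN alone,
\[
c_G^-\le r_G(\cS)\le c_G^+\le\frac{3+2\sqrt2}4\,c_G^-.
\]
For every $J$ and $G$, each value in $[c_G^-,c_G^+]$ is $r_G(\cS)$ for some q-LAN sequence with this $J$. The constant $(3+2\sqrt2)/4$ cannot be lowered.
\end{theorem}

For a $D$-extension the two bounds agree, and we recover the bound $c_G^{(rep)}$ of \cite{FY23}. They also agree for every q-LAN sequence with $S=0$. The last inequality sharpens the factor $2$ that follows from \cite{ATD}.

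\begin{example}[The Holevo bound need not be attainable]\label{e:mix}
Let $\cS_p$ consist of the direct sums $p\,\rho^{(n)}_{-,\theta}\oplus(1-p)\rho^{(n)}_{+,\theta}$ of the states of $\cS_-$ and $\cS_+$. Taking direct sums in \eqref{qlan} shows that $\cS_p$ is q-LAN with the same $J$. We prove in Appendix \ref{a:quad} that
\begin{equation}\label{mix}
r_G(\cS_p)=pc_G^-+(1-p)c_G^+.
\end{equation}
Assume $0<p<1$ and $c_G^-<c_G^+$. Then $A=J\#J^\top\ne0$, for otherwise $K_J=\h_J$. With $X^{(n)}=Y^{(n)}=\Delta^{(n)}$, the left side of \eqref{two} tends to
\[
e^{-(\xi^\top V\xi+\eta^\top V\eta)/2}\big(p+(1-p)e^{-\xi^\top A\eta}\big).
\]
This is not Gaussian, so $\Delta^{(n)}$ has no $D$-extension.

Let $B_\mp$ be the normalized sums of the locally unbiased observables that attain $c_G^\mp$ in $\cS_\mp$. If $pa+(1-p)a'=1$, then $aB_-\oplus a'B_+$ is locally unbiased for $h$ in the $n$th model. Its Holevo cost is at most $pa^2c_G^-+(1-p)a'^2c_G^+$. Minimizing shows that, for every $n$, the Holevo bound is at most $(p/c_G^-+(1-p)/c_G^+)^{-1}$. This is strictly smaller than \eqref{mix}.
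\end{example}

A Gaussian pair can give the exact risk without being a $D$-extension.

\begin{example}[Qubits of varying purity]
Take \eqref{expo} with $\rho_t=(I+t\sigma_3)/2$, $L=(\sigma_1,\sigma_2)$ and an arbitrary $\mu$. Put $\kappa=\int(1+t)^{-1}\mu(dt)$. We claim that $r_I(\cS)=2/\kappa$.

Let $X^{(n)}$ consist of the normalized sums of $\sigma_j$ and $f(t)\sigma_j$, and $Y^{(n)}$ of those of $g(t)\sigma_j$, for $j=1,2$. Here
\[
f(t)=\frac1{\kappa(1+t)},\qquad g(t)=\sqrt{\frac{1-t}{1+t}}.
\]
The vectors $b_j=f\sigma_j\sqrt{\rho_t}\in K_X$ are unbiased, and $\|b\|_I^2=2\int f^2(1+t)\,d\mu=2/\kappa$.

For the lower bound put $w=\sqrt{2/(1+t)}\,\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Matrix multiplication gives $w=v_1-iy_2$ and $iw=v_2+iy_1$. Hence every unbiased $b\in(K_Y')^2$ satisfies $\re\ip w{b_1-ib_2}=2$. It follows that
\[
\|b\|_I^2\ge\|b_1-ib_2\|^2\ge4/\|w\|^2=2/\kappa.
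\]
Theorem \ref{t:quad} proves the claim. For uniform $\mu$ the risk is $2/\log2$.
\end{example}

\subsection{General losses and the convolution theorem}

A continuous even loss with $\ell(0)=0$ is of \emph{negative type} if $\sum_{j,k}c_jc_k\ell(t_j-t_k)\le0$ for all $t_j\in\R^d$ and all real $c_j$ with $\sum c_j=0$. Equivalently \cite[\S18]{BF},
\begin{equation}\label{LK}
\ell(x)=x^\top G_0x+\int(1-\cos\xi\cdot x)\,\nu(d\xi),
\end{equation}
where $G_0\ge0$ and $\nu$ is a L\'evy measure. The integral in \eqref{LK} is $o(|x|^2)$ at infinity. Examples are $|x|^\alpha$ for $0<\alpha\le2$, $1-e^{-|x|^2}$ and $\log(1+|x|^2)$. Losses with this sign condition on the Fourier transform already appear in Holevo's theory of optimal covariant measurements \cite[Chapter 4]{Hol}.

\begin{theorem}[Quantum form of H\'ajek's theorems]\label{t:neg}\leavevmode
\begin{itemize}
\item[\textup{(i)}] The limit law of every regular estimator satisfies $|\hat\cL(\xi)|\le\hat\gamma(\xi)$ for all $\xi$.
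\item[\textup{(ii)}] If $\ell$ is of negative type, then $r_\ell(\cS)\ge\int\ell\,d\gamma$, with equality when $S=0$.
\item[\textup{(iii)}] Conversely, let $\ell$ be continuous and even, with $\ell(0)=0$ and $0\le\ell(x)\le C(1+|x|^2)$. Suppose that $r_\ell(\cS_-)\ge\int\ell\,d\gamma$ for the pure-state i.i.d.\ models with $J=\sigma^{-2}I$, for all $\sigma>0$. Then $\ell$ is of negative type.
\end{itemize}
\end{theorem}

A convolution $\cL=\gamma*\nu$ would imply (i). The next theorem shows that this stronger conclusion is false.

\begin{theorem}[Failure of the convolution theorem]\label{t:conv}
Let $d=1$. Let $\cS$ be an i.i.d.\ q-LAN model in which $\Delta^{(n)}$ is the normalized sum of the symmetric logarithmic derivative (SLD) $L$ at $\rho=\rho_{\theta_0}$.
\begin{itemize}
\item[\textup{(i)}] If $[\rho,L]=0$, then the limit law of every regular estimator is a convolution with $\gamma$.
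\item[\textup{(ii)}] Suppose $[\rho,L]\ne0$. Let $\ell(x)=|x|^\alpha$ with $\alpha>2$, or let $\ell$ be the indicator of $\{|x|>a\}$ with $a>0$. Then some regular estimator satisfies $\int\ell\,d\cL<\int\ell\,d\gamma$, and its limit law is not a convolution with $\gamma$.
\end{itemize}
\end{theorem}

In a noncommuting model, measuring the SLD is therefore asymptotically minimax for $|x|^\alpha$ exactly when $\alpha\le2$. It never maximizes the coverage of confidence intervals of fixed length $2a/\sqrt n$. Hayashi \cite{Hay} found improvements on the SLD bound in the large deviation regime. Here the improvement occurs on the scale $1/\sqrt n$ and among regular estimators.

\section{Conclusions}\label{s:con}

The q-LAN condition is by itself sufficient for an asymptotic representation theorem, provided that the limit is taken to be the coherent state model. The role of $D$-extendibility is to make the two sides of Theorem \ref{t:pair} coincide. Without it, $J$ fixes the quadratic risk only up to the interval $[c_G^-,c_G^+]$, and Example \ref{e:mix} shows that no sharper statement in terms of $J$ is possible.

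Several questions remain open. We have not classified the limit experiments that lie between the two extremes. For losses growing faster than $|x|^2$ we have settled only the powers in one dimension. We also have not determined the exact minimax risk for the losses in Theorem \ref{t:conv}(ii).

\appendix
\section{Proofs of the lemmas in Section \ref{s:pre}}\label{a:pre}

\subsection{Proof of Lemma \ref{l:emb}}

Put $U(\xi)=\pi(e^{i\xi\cdot X})$ and $U'(\eta)=\pi'(e^{i\eta\cdot Y})$. By (ii) of Definition \ref{d:pair}, products of the $U(\xi)$ have the same expectations in $\Omega_\omega$ as products of the $W(x(\xi))$ have in $\Omega$. The same holds for $U'(\eta)$ and $W(y(\eta))$, because right multiplication reverses products and so transposes the covariance. Expanding the squared norm of the difference now shows that
\[
U(\xi)U(\xi')\Omega_\omega=e^{-i\im\ip{x(\xi)}{x(\xi')}}U(\xi+\xi')\Omega_\omega,
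\]
and likewise for $U'$.

Since $U$ and $U'$ commute, they act on the vectors $U(\xi)U'(\eta)\Omega_\omega$ just as the Weyl operators act on $W(x(\xi))W(y(\eta))\Omega$. In both families, these relations reduce each inner product to the same phase times an inner product with the reference vector. The latter agree by \eqref{two}. The second family is total in $\mathcal F$, so mapping it onto the first defines $T$. \qed

\subsection{Proof of Lemma \ref{l:third}}

Put $Z_n=h\cdot\Delta^{(n)}+O_h^{(n)}$, $Z=\Phi(v(h))$ and $\beta=h^\top Vh$. Condition \eqref{oD} says that $(e^{itZ_n}-e^{it\,h\cdot\Delta^{(n)}})\sqrt{\rho^{(n)}}\to0$ in Hilbert--Schmidt norm. Hence the law $\mu_n$ of $Z_n$ under $\rho^{(n)}$ tends to $\mu_\infty=N(0,\beta)$. By Lemma \ref{l:emb},
\begin{equation}\label{fZ}
\big[f(Z_n)\sqrt{\rho^{(n)}}\big]=Tf(Z)\Omega
\end{equation}
for every trigonometric polynomial $f$.

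Such polynomials are dense in $L^2(\mu_\infty)$. Moreover, $\int|f-g|^2d\mu_n\to\int|f-g|^2d\mu_\infty$ for bounded continuous $f$ and $g$. So \eqref{fZ} holds for all bounded continuous $f$.

Now let $f(t)=e^{t/2-\beta/4}$ and $f_m=f\wedge m$. Since $\Tr\rho^{(n)}(R_h^{(n)})^2\le1$, the expansion \eqref{qlan} gives $\limsup_n\int f^2d\mu_n\le1=\int f^2d\mu_\infty$. Using $(f-f_m)^2\le f^2-f_m^2$, we get
\[
\limsup_n\int(f-f_m)^2d\mu_n\le1-\int f_m^2\,d\mu_\infty\longrightarrow0\qquad(m\to\infty).
\]
Thus \eqref{fZ} holds for this $f$ as well. By \eqref{qlan} and \eqref{coh}, this is the first assertion.

It implies $\lim_\omega\Tr\sigma_h^{(n)}=1-\|\psi_h\|^2=0$. The singular part is therefore negligible, and
\[
\lim_\omega\Tr\rho_h^{(n)}A^{(n)}=\lim_\omega\Tr\rho^{(n)}R_h^{(n)}A^{(n)}R_h^{(n)}=\ip{T\psi_h}{\pi(A)T\psi_h}.\qquad\qed
\]

\subsection{Proof of Lemma \ref{l:prod}}

We argue as in \cite[Appendix C]{FY23}. Each expectation in (ii) and (iii) of Definition \ref{d:pair} factorizes over $k$. Expand the exponentials to second order. The $k$th factor becomes $1-Q(t_k)/n+O(n^{-3/2})$ uniformly in $k$, where $Q$ is continuous. So the product tends to $\exp(-\int Q\,d\mu)$.

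For \eqref{two}, $2Q(t)$ is the squared Hilbert--Schmidt norm of $(\xi\cdot X_t)\sqrt{\rho_t}+\sqrt{\rho_t}\,(\eta\cdot Y_t)$. For (ii), $Q(t)$ is the negative of the exponent in the definition of $\rightsquigarrow$, evaluated at the single-site covariance. Finally, $\Tr\sqrt{\rho_t}X_{j,t}\sqrt{\rho_t}Y_{k,t}$ is real. This proves (a).

In (b), $R_h^{(n)}=\exp\{(h\cdot\Delta^{(n)}-c_n)/2\}$ exactly, with $c_n=\sum_k\log\Tr\rho_{t_k}e^{h\cdot L_{t_k}/\sqrt n}$. The same expansion gives $c_n\to h^\top Vh/2$. So \eqref{qlan} holds with $E_h^{(n)}=0$ and a scalar $O_h^{(n)}\to0$. \qed

\section{Proofs of the theorems in Section \ref{s:app}}\label{a:app}

\subsection{Averaging}

We use a Hunt--Stein argument, in the spirit of \cite[Theorem 5.5]{FY23}. Let $\mathfrak m$ be an invariant mean on the bounded functions on the discrete abelian group $\R^d$. For an estimator and a free ultrafilter $\omega$, define a state on $C_b(\R^d)$ by
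\[
\lambda(f)=\mathfrak m_k\Big[\lim_\omega\int f(x-k)\,\cL_k^{(n)}(dx)\Big].
\]
For a regular estimator, $\lambda(f)=\int f\,d\cL$.

\begin{lemma}\label{l:avg}
\textup{(a)} For a given loss $\ell$, one can choose $\omega$ so that $\sup_m\lambda(m\wedge\ell)$ is at most the local risk.

\textup{(b)} For every $\omega$ and every Gaussian pair, $\sup_m\lambda(m\wedge x^\top Gx)\ge c_G(K_Y')$.

\textup{(c)} For every $\omega$ and every finite positive measure $\nu$ with compact support, $|\lambda(\hat\nu)|\le\int\hat\gamma\,d\nu$.
\end{lemma}

\begin{proof}
(a) Let the local risk be $c<\infty$. For finite $H$ and $m,\varepsilon>0$, consider the set of $n$ with $\max_{h\in H}\int m\wedge\ell(x-h)\,\cL_h^{(n)}(dx)\le c+\varepsilon$. These sets are infinite, and the intersection of any two contains a third. Take a free ultrafilter containing all of them.

For (b) and (c), put $U_k=W(-iv(k)/2)$. By \eqref{weyl}, conjugation by $U_k$ preserves $\A(K_Y')$, and $\phi_h(U_k^*\cdot U_k)=\phi_{h+k}$. With $\Gamma$ as in Step 1, set
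\[
\bar\Gamma(f)=\mathfrak m_k\big[U_k^*\,\Gamma(f(\cdot-k))\,U_k\big]
\]
in the weak operator sense. This is a positive unital map into $\A(K_Y')$. By \eqref{Gam} and the invariance of $\mathfrak m$,
\begin{equation}\label{equi}
\phi_h(\bar\Gamma(f))=\lambda(f(\cdot+h)).
\end{equation}

(b) Suppose the supremum is finite. Then $\lambda$ is tight, so on $C_0(\R^d)$ it is given by a probability measure $\cL$, and $\int x^\top Gx\,d\cL$ is at most the supremum. As in Step 1, $\bar\Gamma$ yields a POVM in $\A(K_Y')$ with laws $\cL(\cdot-h)$. By \cite[Lemma 5.1]{FY23}, a POVM on a Gaussian shift model whose error law does not depend on $h$ has quadratic risk at least the Holevo bound. This proves (b).

(c) We use analytic continuation, as in the characteristic function proof of the classical convolution theorem. Fix $u\in\R^d$, and put $\beta=u^\top Vu$ and $f(x)=\int e^{i\xi\cdot x-\xi\cdot u}\nu(d\xi)$. By \eqref{coh} and \eqref{equi}, for real $t$,
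\[
\big\langle\mathcal E(\bar t\,v(u)/2),\ \bar\Gamma(f)\,\mathcal E(t\,v(u)/2)\big\rangle=e^{t^2\beta/4}\,\lambda(f(\cdot+tu)).
\]
Since $\nu$ has compact support, $t\mapsto f(\cdot+tu)$ extends to an entire $C_b$-valued function. So the identity holds for all $t\in\C$. At $t=-i$, the right side is $e^{-\beta/4}\lambda(\hat\nu)$, and the left side has modulus at most $e^{\beta/4}\|f\|_\infty$. Therefore
\[
|\lambda(\hat\nu)|\le\int e^{u^\top Vu/2-\xi\cdot u}\,\nu(d\xi).
\]
Split the support of $\nu$ into finitely many small cells. Apply this inequality on each cell with $u=V^{-1}\xi_0$, where $\xi_0$ is a point of the cell. Summing and refining the partition gives (c).
\end{proof}

\subsection{Proof of Theorem \ref{t:quad}}\label{a:quad}

The lower bound follows from Lemma \ref{l:avg}(a) and (b).

For the upper bound we use Holevo's linear measurement \cite[Chapter 6]{Hol}. Let $b$ attain $c_G(K_X)$, and put
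\[
V_\star=\re Z+G^{-1/2}\big|\sqrt G\,\im Z\,\sqrt G\big|G^{-1/2}\ge Z.
\]
Add to the $\Phi(b_j)$ the canonical observables of an ancilla in the state $N(0,V_\star-Z)$. The sums commute and have joint law $N(h,V_\star)$, where $\Tr GV_\star=c_G(K_X)$. Averaging over the ancilla gives a POVM in $\A(K_X)$. Theorem \ref{t:pair} turns it into a regular estimator.

We next compare $c_G^+$ and $c_G^-$. We have
\[
\|b\|_G^2=\max_\Theta\Tr\sqrt G(I+i\Theta)\sqrt G\,Z,
\]
where $\Theta$ runs over the real antisymmetric contractions. Each term is a nonnegative quadratic form in $b$. So $\|\cdot\|_G$ is a norm, and
\[
\Tr GZ\le\|b\|_G^2\le2\Tr GZ.
\]
Let $b\in\h_J^d$ be unbiased. Let $\tilde b$ be its componentwise reflection in $K_J$ with respect to $\re\ip\cdot\cdot$. The reflection preserves $\re Z$, so $\|\tilde b\|_G\le\sqrt2\,\|b\|_G$. The projection $(b+\tilde b)/2$ is unbiased and lies in $K_J^d$. Hence
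\[
\sqrt{c_G^+}\le\tfrac12\|b+\tilde b\|_G\le\tfrac12(1+\sqrt2)\|b\|_G.
\]
Squaring and minimizing over $b$ gives the stated constant.

For sharpness, take $\h=\C^2$, $G=I$, $\alpha=\pi/8$ and
\[
v_1=(\cos\alpha,-i\sin\alpha),\qquad v_2=(i\sin\alpha,\cos\alpha).
\]
Then $V=I$ and $c_I^+=2+2\sin2\alpha=2+\sqrt2$. The standard basis divided by $\cos\alpha$ is unbiased, so $c_I^-\le2/\cos^2\alpha=8/(2+\sqrt2)$. The ratio is at least $(2+\sqrt2)^2/8=(3+2\sqrt2)/4$.

It remains to prove \eqref{mix}, which shows that all intermediate values occur. Using an optimal regular estimator on each summand gives the upper bound. Conversely, any estimator for $\cS_p$ compresses to estimators for $\cS_-$ and $\cS_+$. For the same $\omega$, their averaged states satisfy $\lambda=p\lambda_-+(1-p)\lambda_+$. Choose $\omega$ by Lemma \ref{l:avg}(a), and apply Lemma \ref{l:avg}(b) to $\lambda_-$ and $\lambda_+$ with the pairs of Step 3. \qed

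\subsection{A perturbation of the SLD measurement}

Suppose $S=0$, and put $q_j=\sum_k(V^{-1})_{jk}v_k$. The observables $Q_j=\Phi(q_j)$ commute and have joint law $N(h,V^{-1})$ under $\phi_h$.

\begin{lemma}\label{l:pert}
Let $S=0$. Suppose that a Gaussian pair has a vector $u\in K_X$ with $\ip{v_j}u=i\zeta_j/2$ for all $j$, where $\zeta\in\R^d$. Let $\ell\ge0$ be a Borel function of polynomial growth such that
\begin{equation}\label{crit}
\int\ell(x)\cos(\zeta\cdot x)\,\gamma(dx)>\hat\gamma(\zeta)\int\ell\,d\gamma.
\end{equation}
Then some regular estimator satisfies $\int\ell\,d\cL<\int\ell\,d\gamma$.
\end{lemma}

\begin{proof}
Put $P=\Phi(u)$ and $z=V^{-1}\zeta$. By \eqref{weyl},
\[
e^{i\xi\cdot Q}Pe^{-i\xi\cdot Q}=P-\xi\cdot z,\qquad
\phi_h\big(e^{i\xi\cdot Q/2}e^{isP}e^{i\xi\cdot Q/2}\big)=e^{i\xi\cdot h}\hat\gamma(\xi)\,e^{-s^2\|u\|^2/2}.
\]
Let $\mathsf p\sim N(0,\|u\|^2)$. The second identity extends from exponentials to bounded Borel functions $f$:
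\[
\phi_h\big(e^{i\xi\cdot Q/2}f(P)e^{i\xi\cdot Q/2}\big)=e^{i\xi\cdot h}\hat\gamma(\xi)\,\mathbb Ef(\mathsf p).
\]
Take a real $\varphi\in C_c^\infty(\R)$, and put $\delta(p,t)=\varphi(p-t/2)-\varphi(p+t/2)$. The first identity gives
\[
e^{-i\varepsilon\varphi(P)}e^{i\xi\cdot Q}e^{i\varepsilon\varphi(P)}=e^{i\xi\cdot Q/2}e^{i\varepsilon\delta(P,\xi\cdot z)}e^{i\xi\cdot Q/2}.
\]
Choose the sign of $\varepsilon$ by a fair coin, and measure the commuting observables $e^{-i\varepsilon\varphi(P)}Q_je^{i\varepsilon\varphi(P)}$. This is a POVM in $\A(K_X)$. Its laws are $\cL(\cdot-h)$, where
\[
\hat\cL(\xi)=\hat\gamma(\xi)\,\mathbb E\cos\big(\varepsilon\delta(\mathsf p,\xi\cdot z)\big).
\]
By Theorem \ref{t:pair}, $\cL$ is the limit law of a regular estimator.

Let $\Psi(g)$ be the integral of $\ell$ against the inverse Fourier transform of $g$. This is a continuous functional on the Schwartz space. Put $D_\varphi(t)=\mathbb E\,\delta(\mathsf p,t)^2$. All derivatives of $\varphi$ are bounded, so the Taylor expansion of $\hat\cL$ in $\varepsilon$ holds in the Schwartz topology. Hence
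\[
\int\ell\,d\cL=\int\ell\,d\gamma-\frac{\varepsilon^2}2\,\Psi\big(\hat\gamma(\xi)D_\varphi(\xi\cdot z)\big)+O(\varepsilon^4).
\]
It suffices to find $\varphi$ for which the $\Psi$ term is positive.

Take $\varphi(p)=e^p\chi(p/m)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. As $m\to\infty$, $D_\varphi(t)$ converges to $2\,\mathbb E[e^{2\mathsf p}](\cosh t-1)$, together with all its derivatives. Each derivative is bounded by a constant times $e^{|t|}$, uniformly in $m$. After multiplication by $\hat\gamma$, the convergence therefore holds in the Schwartz space.

Finally, $\hat\gamma(\xi)\cosh(\xi\cdot z)$ is the Fourier transform of $\hat\gamma(\zeta)^{-1}\cos(\zeta\cdot x)\gamma(dx)$. So the limit of the $\Psi$ term is positive by \eqref{crit}. Fix a large $m$, and then a small $\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{t:neg}}

(i) Apply Lemma \ref{l:avg}(c) to a point mass.

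(ii) In \eqref{LK}, restrict $\nu$ to $1/m\le|\xi|\le m$. Write $x^\top G_0x$ as a sum of squares $(a\cdot x)^2$, and replace each by $2m^2(1-\cos(a\cdot x/m))$. This gives bounded losses $\ell_m=\int(1-\cos\xi\cdot x)\,\nu_m(d\xi)$, where $\nu_m$ is finite with compact support. They satisfy $\ell_m\le\ell$ and $\ell_m\to\ell$ pointwise. By Lemma \ref{l:avg}(a) and (c), the local risk of any estimator is at least
\[
\lambda(\ell_m)\ge\int(1-\hat\gamma)\,d\nu_m=\int\ell_m\,d\gamma.
\]
Letting $m\to\infty$ gives the inequality. If $S=0$, Theorem \ref{t:univ} turns the measurement of $Q$ into a regular estimator with limit law $\gamma$, so equality holds.

(iii) For $\cS_-$ we have $K_X=\h_J$. Thus $u=iv(V^{-1}\zeta)/2$ satisfies the hypothesis of Lemma \ref{l:pert} for any $\zeta$. By assumption, \eqref{crit} must then fail for all $\zeta$ and $\sigma$.

Put $m_\sigma=\int\ell\,dN(0,\sigma^2I)$. The failure of \eqref{crit} says that the continuous, even, integrable function $(m_\sigma-\ell(x))e^{-|x|^2/2\sigma^2}$ has a nonnegative Fourier transform. It is therefore positive definite. For $\sum c_j=0$ and $t_{jk}=t_j-t_k$, we obtain
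\[
\sum_{j,k}c_jc_k\,\ell(t_{jk})e^{-|t_{jk}|^2/2\sigma^2}\le m_\sigma\sum_{j,k}c_jc_ke^{-|t_{jk}|^2/2\sigma^2}
=-\frac{m_\sigma}{2\sigma^2}\sum_{j,k}c_jc_k|t_{jk}|^2+O(m_\sigma\sigma^{-4}).
\]
By the growth condition, $m_\sigma/2\sigma^2$ tends to a finite limit $a\ge0$ along some sequence $\sigma\to\infty$. Hence $\ell(x)+a|x|^2$ is of negative type. By \eqref{LK},
\[
\ell(x)=x^\top(G_0-aI)x+\int(1-\cos\xi\cdot x)\,\nu(d\xi).
\]
The integral is $o(|x|^2)$ and $\ell\ge0$, so $G_0-aI\ge0$. Thus $\ell$ has the form \eqref{LK}. \qed

\subsection{Proof of Theorem \ref{t:conv}}

(i) Take $X^{(n)}=Y^{(n)}=\Delta^{(n)}$. By Lemma \ref{l:prod}(a), $x_1=L\sqrt\rho=\sqrt\rho L=y_1$. So $\h=\C v_1$ and $K_Y'=K_J$. The limit model is the classical Gaussian shift, where \cite[Proposition 8.4]{vdV} applies.

(ii) Put $B=i[\rho,L]$. Then $\Tr\rho B=0$, and
\[
\Tr\rho LB=-\tfrac i2\Tr[\rho,L]^*[\rho,L]
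\]
is purely imaginary and nonzero. Take $r'=0$, and let $X^{(n)}$ consist of the normalized sums of $L$ and $B$. Real multiples of $B\sqrt\rho$ then serve as $u$ in Lemma \ref{l:pert}, for every $\zeta\in\R$.

It suffices to verify \eqref{crit} for one $\zeta$. Indeed, by Anderson's lemma \cite[Lemma 8.5]{vdV}, no convolution with $\gamma$ can have smaller risk than $\gamma$. By scaling we may assume $V=1$. We also write $\gamma(x)$ for the standard normal density.

For the indicator loss, integration by parts gives
\[
\int_{|x|>a}\cos(\zeta x)\gamma(x)\,dx=-\frac{2\gamma(a)\sin(a\zeta)}\zeta+o(1/\zeta).
\]
This exceeds $e^{-\zeta^2/2}$ for large $\zeta$ with $\sin(a\zeta)=-1$, which proves \eqref{crit}.

For the power loss, put $f(x)=|x|^\alpha\gamma(x)$ and $y(\zeta)=e^{\zeta^2/2}\hat f(\zeta)/\hat f(0)$. We must show that $y>1$ somewhere. Taking Fourier transforms in $xf'=(\alpha-x^2)f$ gives
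\[
y''-\zeta y'+\alpha y=0,\qquad y(0)=1,\quad y'(0)=0.
\]
The function $E=y'^2+\alpha y^2$ has derivative $2\zeta y'^2$. So $E$ increases strictly on $[0,\infty)$, starting from $E(0)=\alpha$.

We claim that $y$ changes sign at least twice on $(0,\infty)$. Otherwise $\hat f\ge0$, or $(\zeta_0^2-\zeta^2)\hat f\ge0$ for some $\zeta_0$. Then $f$ or $\zeta_0^2f+f''$ is a nonzero continuous positive definite function. Both vanish at the origin because $\alpha>2$, which is impossible.

At the second sign change $\zeta_2$, we have $y=0$ and $y'>0$. From there on, as long as $0\le y\le1$, we have $y'^2\ge E(\zeta_2)-\alpha>0$. Hence $y$ crosses the level $1$. \qed

\end{document}
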